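# Trapped-Ion Simulation of Chemical Environments with Few Motional Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapped ions can store the vibrational environment of a molecule in their motional modes, but present experiments match a continuous bath only at weak damping or weak coupling. We ask how many modes are needed to reproduce the dynamics for a time $T$ with error $\varepsilon$, at any coupling strength. For Ohmic-type baths, independently damped modes with constant drives require a number that grows as a power of $T$. Shaped spin-dependent forces and mode resets reduce it to $O(\log T\,\log(T/\varepsilon))$, at any temperature and with no coupling between modes. The construction extends to piecewise analytic spectra. We prove that no feedback-free linear simulator has a better scaling. We then go below this limit: for Ohmic and sub-Ohmic baths at any nonzero temperature, mid-circuit measurement and feed-forward bring the count to $O(\log(T/\varepsilon)\log\log(T/\varepsilon))$.

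## 1 Introduction

Feynman and Vernon showed that a harmonic environment acts on a quantum system only through its correlation function [1]. A molecule in a solvent can therefore be simulated with any set of oscillators that has the right correlations. Trapped ions are well suited to this task, because lasers set the spin-motion couplings and cooling supplies dissipation [2].

The review by Pagano, Adamczyk, and So [3] describes the experimental progress, which includes injected noise [4], sympathetically cooled modes [5], and randomly detuned modes [6]. It also records the limits of these methods. A cooled mode of frequency $\omega$ and damping rate $\gamma$ mimics Ohmic friction when $\gamma$ is small compared with both $\omega$ and the temperature. Randomly detuned modes mimic a Lorentzian bath at weak coupling or short times.

On the theory side, replacing a bath by damped modes is the pseudomode method [7]. Let $\omega_c$ be the bath cutoff and $Y=\ln(\omega_cT/\varepsilon)$. For independent damped modes, the known sufficient number is polynomial in $T/\varepsilon$ [8]. Fits by complex exponentials need only $O(Y^2)$ terms [9, 10], but need not describe a physical process. A fit with a nonnegative spectrum can be realized by mutually coupled damped modes [11, 12], and Ref. [9] lists the complexity of such physical models as an open question. Time-dependent couplings have been used with undamped modes [13] and with a train of recycled ancillas [14], both with polynomial resource bounds. The ancilla train is the closest precursor of our construction. Periodic refreshing of a finite bath appears in Ref. [15].

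The closest lower bound is in Ref. [10]. A Hankel-rank argument shows there that approximating certain zero-temperature impurity kernels uniformly to accuracy of order $\varepsilon/T^2$ takes $\Omega(\ln T\,\ln(T/\varepsilon))$ terms. We use the same rank mechanism. Our bound assumes only accuracy of the *system state*, holds at every temperature, and allows arbitrary additive Gaussian noise.

**Table 1. Number of modes for the Ohmic family of Eq. (3)**, with $s_*=\min(s,1)$.

| Scheme | Earlier work | This work |
|---|---|---|
| Independent damped modes, constant drives | $\mathrm{poly}(T/\varepsilon)$ suffice [8] | $\Omega((\omega_cT)^{s_*/4})$ needed |
| Coupled damped modes | $O(Y^2)$ if the fit is positive [9, 11, 12] | $\Omega(Y\ln\omega_cT)$ needed |
| Independent modes, shaped drives | polynomial bounds [13, 14] | $\Theta(Y\ln\omega_cT)$ with resets |
| The same with feed-forward ($s\le1$, nonzero temperature) | none known to us | $O(Y\ln Y)$ |

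Section 2 defines the model and the available operations. Section 3 constructs the pulses, first with resets alone and then with feed-forward. Section 4 derives the lower bounds, and Section 5 discusses limitations and open problems. The longer estimates are in the Appendix.

## 2 Spin-Dependent Forces and Gaussian Environments

### 2.1 Spin-Boson Model

In the interaction picture of the bath, with $\hbar=1$, the target Hamiltonian is

$$\hat H(t)=\hat H_S(t)+\hat S(t)\otimes\hat B(t),\qquad\|\hat S(t)\|\le1. \tag{1}$$

The bath is harmonic, thermal at inverse temperature $\beta$, and initially uncorrelated with the system. Its correlation function $\langle\hat B(t)\hat B(t')\rangle=C(t-t')$ splits as $C=C_{\rm vac}+C_{\rm th}$, where

$$C_{\rm vac}(t)=\int_0^\infty J(\omega)e^{-i\omega t}d\omega,\qquad C_{\rm th}(t)=\int_{-\infty}^\infty\frac{J(|\omega|)}{e^{\beta|\omega|}-1}e^{-i\omega t}d\omega. \tag{2}$$

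We assume $C(0)<\infty$ and write $\Lambda=\int J$. The main example is the Ohmic family [16],

$$J(\omega)=\alpha\,\omega_c^{1-s}\omega^se^{-\omega/\omega_c},\qquad\alpha,s>0. \tag{3}$$

For this family we set $\omega_c=1$. The symbols $\lesssim$, $\gtrsim$, and $O(\cdot)$ then hide constants that depend only on $s$, $\alpha$, and $\beta$.

A simulator replaces $\hat B$ by an engineered field $\tilde B$, designed without reference to the system. We call it *$\varepsilon$-accurate* if the reduced states obey $\|\hat\rho(t)-\tilde\rho(t)\|_1\le\varepsilon$ for $t\le T$. This must hold for every finite-dimensional system, every initial state, and all piecewise continuous $\hat H_S(t)$ and $\hat S(t)$.

### 2.2 Modulated Forces and Mode Recycling

We drive each of $M$ motional modes with a resonant pair of red and blue sideband tones, with Rabi frequency $\Omega_m(t)$ and motional phase $\psi_m(t)$. In the Lamb-Dicke regime with resolved modes, the spin-dependent force [3] gives

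$$\tilde B(t)=\xi(t)+\sum_{m=1}^M\left[g_m(t)\hat a_m+g_m^*(t)\hat a_m^\dagger\right],\qquad g_m=\tfrac12\eta_m\Omega_me^{-i\psi_m}. \tag{4}$$

Here $\eta_m$ is the Lamb-Dicke parameter and $\xi(t)$ is a classical field. All our statements concern this effective model. Every term is laser generated, so the simulation can be paused while modes are cooled or measured. We use three operations, all taken to be ideal.

***(i)* Classical noise:** In each shot, $\xi(t)$ is drawn from a centered real Gaussian process. Any even nonnegative spectrum can be produced in this way, so $C_{\rm th}$ costs no modes. Such quantum-classical splittings are standard [17].

***(ii)* Reset:** Cooling a mode to its ground state is equivalent to exchanging it for a fresh vacuum mode. A family of pulses $f_j(t)$, each applied to a freshly cooled mode, therefore acts as a Gaussian bath with

$$\tilde C(t,t')=\langle\xi(t)\xi(t')\rangle+\sum_jf_j(t)f_j^*(t'). \tag{5}$$

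If each pulse lives on an open interval and at most $M$ intervals overlap, then $M$ modes suffice. One takes the pulses in order of starting time and assigns each to a free mode.

***(iii)* Measurement and feed-forward:** Suppose a pulse is purely imaginary after some time, $f_j=-ik_j(t)$. From then on it contributes $k_j(t)\hat S\otimes\hat P$, where $\hat P=i(\hat a^\dagger-\hat a)$ commutes with the Hamiltonian. Measuring $\hat P$ at that time does not change the averaged system state. The rest of the pulse becomes a classical field proportional to the outcome, and the mode is free again. This is the usual measurement-based route to a force [18, 19]. We use it only in Section 3.3.

### 2.3 From Correlation Functions to Dynamics

Two centered Gaussian baths with bounded correlation functions satisfy

$$\|\hat\rho(t)-\tilde\rho(t)\|_1\le2T^2\sup_{t_1,t_2\in[0,T]}\left|C(t_1-t_2)-\tilde C(t_1,t_2)\right|,\qquad t\le T. \tag{6}$$

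Bounds of this kind go back to Ref. [20]. Since $\tilde C$ is not stationary, we give a derivation in Appendix A.1. No weak-coupling or Markov approximation enters.

## 3 Bath Synthesis with Shaped Pulses

The task is now to approximate $C_{\rm vac}$ by a sum $\sum_jf_j(t)f_j^*(t')$ with few overlapping pulses. A single pulse train must resolve the fastest frequency and also span the longest memory time. Borrowing the multiresolution idea of wavelet theory [21], we give each frequency band its own clock.

### 3.1 A Single Frequency Band

Let $F\ge0$ be a piece of the spectrum supported in $[x-\Delta,x+\Delta]$, and let $C_F(t)=\int F(\omega)e^{-i\omega t}d\omega$. We sample its envelope with step $\tau=1/\Delta$:

$$c_n=\int F(\omega)e^{-i(\omega-x)n\tau}d\omega=\int_{-\pi}^{\pi}\varphi(\theta)e^{-in\theta}\frac{d\theta}{2\pi},\qquad\varphi(\theta)=\frac{2\pi}{\tau}F\!\left(x+\frac\theta\tau\right). \tag{7}$$

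We call $\varphi$ the symbol of the sequence $c_n$.

Fix an even integer $L\ge2$. Let $\ell_n(u)$ be the weight of node $n$ in Lagrange interpolation through the $L$ integers nearest to $u$. It is real and continuous, and vanishes for $|u-n|\ge L/2$. Appendix A.2 shows that

$$\sum_n|\ell_n(u)|\le L,\qquad\Big|\sum_n\ell_n(u)e^{-in\theta}-e^{-iu\theta}\Big|\le2^{-L}\quad(|\theta|\le1). \tag{8}$$

Given a summable sequence $p_n$, define the pulse train

$$f_j(t)=e^{-ixt}\sum_np_{n-j}\,\ell_n(t/\tau),\qquad j\in\mathbb Z. \tag{9}$$

Its correlation function is

$$K(t,t')=\sum_jf_j(t)f_j^*(t')=e^{-ix(t-t')}\sum_{n,n'}\ell_n(t/\tau)\,\ell_{n'}(t'/\tau)\,\tilde c_{n-n'}, \tag{10}$$

where $\tilde c_n=\sum_jp_{j+n}p_j^*$ has the symbol $|\sum_np_ne^{in\theta}|^2$.

Suppose $|\tilde c_n-c_n|\le\zeta$ for all $n$. Replacing $\tilde c$ by $c$ on the right of Eq. (10) costs at most $L^2\zeta$. What remains is the integral of $F$ against a product of two interpolated exponentials, so Eq. (8) gives

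$$|K(t,t')-C_F(t-t')|\le L^2\zeta+3\cdot2^{-L}\!\int F. \tag{11}$$

We need two kinds of bands.

***(i)* Smooth bands:** Assume that $F$ has $L$ weak derivatives on $\mathbb R$, with

$$|F^{(L)}|\le A\,(3L/\Delta)^L. \tag{12}$$

Integrating Eq. (7) by parts $L$ times gives $|c_n|\le2\Delta A(3L/|n|)^L$. Hence

$$\zeta:=\sum_{|n|>6L}|c_n|\le4\Delta A\int_{6L}^\infty\left(\frac{3L}{y}\right)^Ldy\le48\,\Delta A\,2^{-L}. \tag{13}$$

Define $\tilde c$ by deleting the samples with $|n|>6L$ and adding $\zeta$ to $c_0$. Because $\varphi\ge0$, the new symbol is a nonnegative trigonometric polynomial of degree at most $6L$.

The Fejér-Riesz theorem [22] states that every nonnegative trigonometric polynomial of degree at most $N$ equals $|\sum_{n=0}^Np_ne^{in\theta}|^2$ for some complex $p_n$. With these coefficients, each pulse in Eq. (9) lasts at most $7L\tau$, and one starts every $\tau$. The band uses $7L$ modes, however long the simulation runs.

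***(ii)* Narrow bands:** If $\Delta T\le1$, the same $L$ nodes serve for all $t\in[0,T]$. On these nodes the matrix $(c_{n-n'})$ is positive semidefinite, so it equals $\sum_{j=1}^Lp_{nj}p^*_{n'j}$. The $L$ pulses $f_j=e^{-ixt}\sum_np_{nj}\ell_n(t/\tau)$ satisfy Eq. (11) on $[0,T]$ with $\zeta=0$. Here $F$ can be any finite positive measure.

### 3.2 From One Band to a Structured Spectrum

Molecular spectra have band edges and sharp resonances. We describe them by points $z_1=0,z_2,\dots,z_P$ in the complex plane, and set $d(\omega)=\min_p|\omega-z_p|$. Choose a resolution time $T_*$ and a frequency $W\ge1/T_*$. Our regularity assumption is:

> **(R)** Whenever $0\le\omega\le2W$ and $d(\omega)\ge1/T_*$, the function $J$ extends analytically to the disc of radius $d(\omega)/2$ about $\omega$, and $|J|\le A$ there.

Jumps, integrable divergences, and delta peaks at real $z_p$ are allowed.

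Let $h(\omega)=\frac18\max\{d(\omega),1/T_*\}$. Define a grid by $x_0=0$ and $x_{k+1}=x_k+h_k$, where $h_k=h(x_k)$. Let $k_{\max}$ be the first index with $x_k\ge W$.

The function $h$ has Lipschitz constant $1/8$. Therefore $\frac89h_k\le h_{k-1}\le\frac87h_k$, and each grid cell contributes at least $8/9$ to $\int d\omega/h$. Moreover,

$$\int_0^W\frac{d\omega}{h(\omega)}\le\sum_{p=1}^P\int_0^W\frac{8\,d\omega}{\max\{|\omega-{\rm Re}\,z_p|,1/T_*\}}\le16P\ln(eWT_*).$$

The first $k_{\max}-1$ cells lie in $[0,W]$, so

$$k_{\max}+1\le20P\ln(eWT_*). \tag{14}$$

To cut the spectrum smoothly, we use a standard spline cutoff. Let $\Theta$ be the unit step convolved with $L$ normalized boxes supported on $[0,1/L]$. It rises from 0 to 1 on $[0,1]$. The derivative of each box has total variation $2L$, so $|\Theta^{(j)}|\le(2L)^j$ for $j\le L$. Set

$$\Theta_k(\omega)=\Theta\!\left(\frac{\omega-x_k}{h_k}\right),\qquad\Theta_{-1}=1,\qquad F_k=J\,(\Theta_{k-1}-\Theta_k),\qquad0\le k\le k_{\max}. \tag{15}$$

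The pieces $F_k$ are nonnegative, and they sum to $J$ up to a remainder of weight at most $\int_W^\infty J$. Each is supported within $\Delta_k=8h_k/7$ of $x_k$. Since $d(\omega)\le\omega$, we have $\sum_k\Delta_k\le\frac87(\frac98)^2W<\frac32W$.

Suppose first that $d(x_k)\ge1/T_*$, so that $d(x_k)=7\Delta_k$. Every point of the band is then the center of a disc of radius $5\Delta_k/2$ on which $|J|\le A$. Cauchy's estimate gives $|J^{(j)}|\le A(2L/5\Delta_k)^j$ for $j\le L$. Both edges of the window have width at least $7\Delta_k/9$, so its $j$-th derivative is at most $(18L/7\Delta_k)^j$. Since $2/5+18/7<3$, the Leibniz rule gives Eq. (12), and the band is smooth.

Otherwise $\Delta_k=1/(7T_*)$, and the band is narrow if we choose $T_*=T$. We now add the errors (11), supply $C_{\rm th}$ by classical noise, and apply Eq. (6).

**Result 1.** *Let $J$ satisfy (R) with $T_*=T$. For every temperature and every even $L\ge2$, shaped forces, resets, and classical noise give an $\varepsilon$-accurate simulator with $M$ independent modes, where*

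$$M\le140\,PL\ln(eWT),\qquad\varepsilon=2T^2\left[(72L^2AW+3\Lambda)\,2^{-L}+\int_W^\infty J\right]. \tag{16}$$

For the Ohmic family, $P=1$ and $A$ is a constant. Taking $W$ and $L$ proportional to $Y$ gives $M=O(Y\ln(TY))$. Thus, for $T\ge2$ and $e^{-\sqrt T}\le\varepsilon\le1/3$,

$$M=O\big(\ln T\,\ln(T/\varepsilon)\big), \tag{17}$$

with a constant independent of temperature.

For a sum of Brownian-oscillator peaks, one includes their poles among the $z_p$. Then $A$ and $W$ are polynomial in $T/\varepsilon$, and $M=O(P\ln^2(T/\varepsilon))$ however narrow the peaks are.

The protocol does not require growing couplings. By Eq. (5), $\sum_m|g_m(t)|^2$ equals the physical value $\Lambda$ up to the kernel error. Each smooth band starts one pulse per time $1/\Delta_k$, so there are at most $\frac32WT+k_{\max}+1$ resets.

### 3.3 Mid-Circuit Measurement and Feed-Forward

The factor $\ln T$ in Eq. (17) counts slow bands. At nonzero temperature these are dominated by thermal noise. We now produce their response by feed-forward, and subtract the measurement noise from the thermal noise that would otherwise be injected.

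Take Eq. (3) with $0<s\le1$ and $\beta<\infty$. Use the grid of Section 3.2 with $T_*=4\tau$, where $\tau\ge1$ is fixed below. The bands with $k\ge8$ are smooth and are treated as before. The others sum to

$$F_{\rm low}(\omega)=J(\omega)\,[1-\Theta(32\omega\tau-7)].$$

Sample $F_{\rm low}$ with step $\tau$ and center $x=0$. Its symbol $\varphi$ is supported in $[0,1/4]$, and Appendix A.3 shows that

$$\mu:=\sum_n|c_n|\lesssim L^2\tau^{-1-s}. \tag{18}$$

Let $\varphi_{\rm th}$ be the symbol of the part of $C_{\rm th}$ with $|\omega|\le1/\tau$. The rest of $C_{\rm th}$ is injected directly. For $\omega\le1$ the thermal spectrum is $\gtrsim\omega^{s-1}$, so $\varphi_{\rm th}\gtrsim\tau^{-s}$ on $|\theta|\le1$. Choosing $\tau$ as a large constant times $L^2$ ensures

$$\varphi_{\rm th}(\theta)\ge5\mu\qquad(|\theta|\le1). \tag{19}$$

It remains to realize the symbol $\varphi+\varphi_{\rm th}$.

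*Splitting the memory.* Define a step $\chi_n$ through

$$\sum_n\chi_nz^n=\frac{z^{61L}}{1-z}\left(\frac{1-z^{20}}{20(1-z)}\right)^L. \tag{20}$$

This is a cumulative distribution function, equal to 0 for $n<61L$ and to 1 for $n\ge80L$. Let $\varphi_{\rm far}$ be the symbol of $c_n\chi_{|n|}$. Then $\varphi_{\rm near}=\varphi-\varphi_{\rm far}$ is a real trigonometric polynomial of degree at most $80L$. With $r_n=-\chi_n\,{\rm Im}\,c_n$ and $r(\theta)=\sum_nr_ne^{in\theta}$, we have

$$\varphi_{\rm far}=\varphi_{\rm far}^{\rm even}+2\,{\rm Im}\,r,\qquad|\varphi_{\rm far}|\le\mu,\qquad|r|\le\mu/2. \tag{21}$$

The far part is concentrated at low frequency. If $1/2\le|\theta|\le\pi$ and $|\theta'|\le1/4$, then $z=e^{i(\theta-\theta')}$ obeys $|1-z|>1/5$. The right side of Eq. (20) then has modulus at most $5\cdot2^{-L}$. Inserting Eq. (7) and using Abel summation, both $\sum_nc_n\chi_ne^{in\theta}$ and $\sum_nc_n^*\chi_ne^{in\theta}$ are bounded by $5c_02^{-L}$. Therefore

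$$|\varphi_{\rm far}|\le\zeta,\qquad2|r|\le\zeta\qquad\text{for }|\theta|\ge\tfrac12,\qquad\text{where }\zeta:=10\mu\,2^{-L}. \tag{22}$$

*The measurement filter.* Let $b(\theta)$ be the probability that $60L$ independent trials, each with success probability $\sin^2(\theta/2)$, have a success fraction of at most $0.145$. This is a trigonometric polynomial of degree at most $60L$, with real even coefficients $b_n$ and $0\le b\le1$. The threshold lies more than $0.08$ above $\sin^2(1/4)$ and more than $0.08$ below $\sin^2(1/2)$. Hoeffding's inequality bounds each tail by $e^{-2(0.08)^2\cdot60L}<2^{-L}$, so

$$b\ge1-2^{-L}\quad(|\theta|\le\tfrac12),\qquad b\le2^{-L}\quad(1\le|\theta|\le\pi). \tag{23}$$

*Three physical components.* Consider the symbols

$$\begin{aligned}
\varphi_1&=\varphi_{\rm near}+2\mu b+\zeta,\\
\varphi_2&=\left|\sqrt\mu\,b-ir/\sqrt\mu\right|^2=\mu b^2+|r|^2/\mu+2b\,{\rm Im}\,r,\\
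\varphi_3&=\varphi_{\rm th}+\varphi_{\rm far}^{\rm even}-2\mu b-\mu b^2-|r|^2/\mu+2\zeta.
\end{aligned}\tag{24}$$

The first is nonnegative. For $|\theta|\le1/2$ we have $\varphi_{\rm near}\ge-\mu$ and $2b\ge1$, and elsewhere $\varphi_{\rm near}\ge-\zeta$. Fejér-Riesz factorization and Eq. (9) realize it with $81L$ modes.

The second is realized by Eq. (9) with $p_n=\sqrt\mu\,b_n-ir_n/\sqrt\mu$. These pulses are infinitely long. However, the real part of $f_j$ is confined to $|t/\tau-j|<60.5L$, and the imaginary part starts only after that interval. Operation *(iii)* frees the mode when the real part ends, so $121L$ modes suffice. Pulses whose real part ends before $t=0$ contribute only Gaussian classical noise.

The third is even and integrable. For $|\theta|\le1$ it is at least $\varphi_{\rm th}-17\mu/4$, which is positive by Eq. (19). For $|\theta|>1$, Eqs. (21)–(23) show that it is at least $(20-10-3-\frac52)\mu2^{-L}>0$. It is therefore the symbol of a real stationary Gaussian sequence $\xi_n$. We inject it as the noise $\sum_n\xi_n\ell_n(t/\tau)$, which uses no modes.

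Adding the three lines of Eq. (24) gives

$$\varphi_1+\varphi_2+\varphi_3-(\varphi+\varphi_{\rm th})=2(b-1)\,{\rm Im}\,r+3\zeta. \tag{25}$$

By Eqs. (21)–(23), this has modulus at most $4\zeta$ everywhere. The total kernel has the form (10), so Eq. (11) bounds its error by $4L^2\zeta+3\cdot2^{-L}C(0)$.

Including the smooth bands, the kernel error is $\lesssim L^2W2^{-L}+\int_W^\infty J$. The number of modes is at most $202L+140L\ln(4eW\tau)$. Finally, we take $W$ and $L$ proportional to $Y$ and recall that $\tau=O(L^2)$.

**Result 2.** *For Eq. (3) with $0<s\le1$, any coupling $\alpha$, and any nonzero temperature, operations (i)–(iii) give an $\varepsilon$-accurate simulator with*

$$M=O\big(\ln(T/\varepsilon)\,\ln\ln(T/\varepsilon)\big) \tag{26}$$

*independent modes, for all $T\ge2$ and $\varepsilon\le1/3$.*

The long memory of the bath now resides in a classical record of $O(T/\tau+1)$ outcomes, processed by the fixed linear filter $r_n$.

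## 4 Lower Bounds on the Number of Modes

In this section $J$ is given by Eq. (3), with any $s>0$ and $0<\beta\le\infty$, and $\varepsilon\le1/3$.

A *linear simulator* consists of $M$ modes in a centered Gaussian state, coupled linearly to $\hat S$, plus an arbitrary independent centered Gaussian noise $\xi(t)$. The modes may have any quadratic Hamiltonian and any linear Lindblad operators, and they may be reset at prescribed times. All coefficients may depend on time. This class contains coupled Lindblad pseudomodes and the protocol of Section 3.2. It excludes feed-forward from an external classical memory.

Such a simulator acts as a Gaussian bath [7]. The function ${\rm Im}\,\tilde C$ is a commutator, so it does not depend on $\xi$ or on the initial state. For $t>t'$ it has the form $\mathbf x(t)^{\mathsf T}G(t,t')\,\mathbf y(t')$, where $G$ is the $2M\times2M$ propagator of the mean quadratures. For time intervals $I$ and $I'$, define

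$$R(I,I')=\int_Idt\int_{I'}dt'\,{\rm Im}\,C(t-t'), \tag{27}$$

and define $\tilde R$ in the same way. Since $G(t,t')=G(t,t_c)G(t_c,t')$, the matrix $\tilde R(I_j,I'_k)$ has rank at most $2M$ whenever all the $I_j$ follow a time $t_c$ and all the $I'_k$ precede it.

### 4.1 A Ramsey Probe of the Bath Response

Equation (6) cannot simply be reversed, because dephasing might hide an error in the kernel. We therefore construct a probe, in the spirit of quantum noise spectroscopy [23]. Take a qubit prepared in $|+\rangle$, with $\hat H_S=0$ and $\hat S(t)=u(t)+v(t)\hat\sigma_z$, where $|u|,|v|\le1/2$. Its final coherence is the influence functional [1], $2\rho_{\uparrow\downarrow}=e^{-D-i\Phi}$, with

$$D=2\int_0^\infty J(\omega)\coth\frac{\beta\omega}2\,|\hat v(\omega)|^2d\omega,\qquad\Phi=4\iint_{t>t'}v(t)u(t')\,{\rm Im}\,C(t-t')\,dt\,dt'. \tag{28}$$

Here $\hat v(\omega)=\int v(t)e^{i\omega t}dt$. The simulator gives the same form with exponents $\tilde D$ and $\tilde\Phi$, and accuracy requires $|e^{-D-i\Phi}-e^{-\tilde D-i\tilde\Phi}|\le\varepsilon$.

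Suppose $D\le1$. Scale $u$ by $y\in[0,1]$ and compare with $y=0$. The dephasing exponents do not change, so $|\sin(y(\Phi-\tilde\Phi)/2)|\le e\varepsilon<1$ for all such $y$. It follows that

$$|\Phi-\tilde\Phi|\le2\arcsin(e\varepsilon)\le9\varepsilon. \tag{29}$$

Next we amplify the error. Place $N=\lfloor T/T_w\rfloor$ disjoint windows of length $T_w\ge2$ in $[0,T]$. In window $a$, pick a unit interval $I_a$ that follows another unit interval $I_a'$. Let $X_a=(R-\tilde R)(I_a,I_a')$. For signs $\epsilon_a=\pm1$, set

$$v=\lambda\sum_a\epsilon_a\mathbf 1_{I_a},\qquad u=\tfrac12\sum_a\epsilon_a\,{\rm sgn}(X_a)\,\mathbf 1_{I_a'}.$$

We have $J\coth(\beta\omega/2)\lesssim\omega^{s_*-1}$, $|\hat v|\le\lambda N$, and $\int_0^\infty|\hat v|^2d\omega=\pi\lambda^2N$. Splitting the integral in Eq. (28) at $\omega=1/N$ gives $D\lesssim\lambda^2N^{2-s_*}$. Taking $\lambda$ as a small constant times $N^{s_*/2-1}$ makes $D\le1$ for all signs.

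The average of $\Phi-\tilde\Phi$ over the signs is $2\lambda\sum_a|X_a|$, and Eq. (29) bounds it by $9\varepsilon$. Choosing the worst pair of intervals in each window, we conclude that *in at least one window*

$$|R(I,I')-\tilde R(I,I')|\lesssim\varepsilon N^{-s_*/2}\quad\text{for all unit intervals with }I\text{ after }I'. \tag{30}$$

### 4.2 General Linear Simulators

Let $T$ be large and $\varepsilon\ge e^{-\sqrt T}$, and choose

$$\kappa=\frac{s_*}{4(s+2)+2s_*},\qquad T_w=\min\{T,e^{\kappa Y}\},\qquad q=\frac{8\pi^2}{s_*Y},\qquad t_j=T_w^{3/4}e^{jq}.$$

Keep the indices $j=0,\dots,n-1$ for which $t_j\le T_w/4$. Since $T^\kappa\le T_w\le e^{\kappa Y}$, for large $T$ we have $q\le1$ and

$$\frac{\kappa\ln T}{8q}\le n\le Y^2. \tag{31}$$

Let $t_c$ be the center of the window in Eq. (30). Take $I_j=t_c+[t_j,t_j+1]$ and $I'_k=t_c-[t_k,t_k+1]$. Appendix A.4 shows that the smallest singular value of the $n\times n$ matrix $R(I_j,I'_k)$ obeys

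$$\sigma_{\min}\gtrsim T_w^{-s-2}e^{-s_*Y/8}. \tag{32}$$

Suppose $2M<n$. Then $\tilde R$ is singular, so $\|R-\tilde R\|\ge\sigma_{\min}$, and some entry of $R-\tilde R$ has modulus at least $\sigma_{\min}/n$. Combining this with Eq. (30) and $N\ge T/2T_w$ gives

$$n\gtrsim\frac{T^{s_*/2}}{\varepsilon}\,T_w^{-(s+2+s_*/2)}\,e^{-s_*Y/8}\ge e^{s_*Y/2}\,e^{-s_*Y/4}\,e^{-s_*Y/8}=e^{s_*Y/8}.$$

For large $T$ this contradicts $n\le Y^2$. Hence $M\ge n/2$.

**Result 3.** *There is a time $T_0(s,\alpha,\beta)$ such that, for $T\ge T_0$ and $e^{-\sqrt T}\le\varepsilon\le1/3$, every $\varepsilon$-accurate linear simulator of Eq. (3) has*

$$M\ge\frac{\kappa s_*}{128\pi^2}\,\ln T\,\ln\frac T\varepsilon. \tag{33}$$

This matches Eq. (17). Once pulse shaping and resets are available, couplings between modes, collective dissipation, and squeezing can save at most a constant factor. Feed-forward saves more. At fixed $\varepsilon$, Result 2 uses $O(\ln T\ln\ln T)$ modes where every linear simulator needs $\Omega(\ln^2T)$.

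### 4.3 Constant Drives and Continuous Cooling

Finally, consider independent thermal modes with constant real couplings $g_m$, detunings $\delta_m$, and amplitude decay rates $\gamma_m\ge0$. Arbitrary Gaussian noise $\xi$ is still allowed. Mode $m$ contributes

$$g_m^2e^{-\gamma_m|t|}\left[(2\bar n_m+1)\cos\delta_mt-i\sin\delta_mt\right] \tag{34}$$

to $\tilde C$. The obstacle is its Lorentzian tail, which puts noise at frequencies where the target has almost none.

Probe with $u=0$ and $v=\frac12\cos\nu t$ on $[0,T]$, where $\nu\ge\nu_1:=8\ln T$. For $0\le\omega\le\nu/2$ we have $|\hat v|\le2/\nu$. Using Parseval's identity for the higher frequencies gives $D\lesssim\nu^{-2}+Te^{-\nu/4}$. This tends to zero uniformly in $\nu$, so accuracy forces $\tilde D\le1$ for large $T$.

All contributions to $\tilde D$ are nonnegative, and $|\hat v(\omega)|\ge T/5$ for $|\omega-\nu|\le1/T$. Let $w_m(\nu)$ be the weight of this interval under a normalized Lorentzian of center $|\delta_m|$ and half-width $\gamma_m$. Then

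$$g_m^2T^2w_m(\nu)\lesssim1\qquad\text{for every }m\text{ and every }\nu\ge\nu_1. \tag{35}$$

There are three cases.

1. If $|\delta_m|\ge\nu_1$, then $w_m(|\delta_m|)\ge\frac12\min\{1,1/\gamma_mT\}$. Hence $g_m^2\min\{T,1/\gamma_m\}\lesssim1/T$.
2. If $|\delta_m|<\nu_1<\gamma_m$, then $w_m(\nu_1)\gtrsim1/\gamma_mT$, with the same conclusion.
3. Otherwise $w_m(\nu_1)\gtrsim\gamma_m/(T\nu_1^2)$. Hence $g_m^2\gamma_m\lesssim\nu_1^2/T$.

For unit intervals in one window, a mode of the first two kinds contributes $O(1/T)$ to $\tilde R$. For a mode of the third kind, setting $\gamma_m=0$ changes $\tilde R$ by $O(\nu_1^2T_w/T)$. Every mode is thus either negligible or effectively undamped.

Take $T_w=\lfloor T^{s_*/4}\rfloor$. We may assume $M\le T_w$, since otherwise the bound below already holds. Tile the window of Eq. (30) with unit intervals and form the full antisymmetric $T_w\times T_w$ matrices $R$ and $\tilde R$. Let $R^0$ be the matrix of the modes of the third kind with their damping removed. It has rank at most $2M$, because $\sin\delta(t-t')$ has rank at most two. Each entry obeys

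$$|R-R^0|_{jk}\lesssim N^{-s_*/2}+\nu_1^2T_w^2/T\lesssim T^{-3s_*/8}.$$

In the Frobenius norm, this gives $\|R-R^0\|_F\lesssim T^{-s_*/8}$.

On the other hand, ${\rm Im}\,C(t)=\alpha\Gamma(s+1)\,{\rm Im}\,(1+it)^{-s-1}$ is integrable and has finitely many zeros. Integrability gives $\|R\|\le\int|{\rm Im}\,C|\,dt\lesssim1$. The eventually constant sign means that some fixed diagonal of the Toeplitz matrix $R$ is nonzero, so $\|R\|_F^2\gtrsim T_w$. The Eckart-Young theorem gives $\|R-R^0\|_F^2\ge\|R\|_F^2-2M\|R\|^2$, and therefore $M\gtrsim T_w$.

**Result 4.** *For large $T$, a $\frac13$-accurate simulator of Eq. (3) built from independent damped modes with constant drives has $M\gtrsim T^{s_*/4}$, even with arbitrary additive Gaussian noise.*

Shaping and resetting thus reduce the number of independent modes exponentially.

## 5 Outlook

Independent motional modes can reproduce a continuous environment at any coupling strength, with a controlled error. For the Ohmic family, Results 1 and 3 fix the optimal feedback-free cost at $\Theta(\ln T\ln(T/\varepsilon))$. Result 2 shows that, for $s\le1$ at nonzero temperature, most of this memory can be classical. The constructions also apply to several sites with independent baths, for which the mode counts and errors add.

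These results concern scaling. The constants are large and unoptimized, and we do not claim an advantage at the size of present ion crystals. We have reported no numerical or experimental tests. An implementation must also account for heating, imperfect mode-selective cooling, and off-resonant driving of neighboring modes [3]. Result 2 further assumes a quadrature measurement, which ions can only approximate through repeated readout of an ancilla.

The lower bounds are worst-case over systems, so a particular molecule may need fewer modes. They do not cover non-Gaussian encodings or randomized couplings such as those of Ref. [6]. It remains open whether Eq. (26) is optimal, and whether feed-forward helps at zero temperature, where there is no thermal noise to absorb the back-action.

## Appendix

### A.1 Stability of the Reduced Dynamics

For $0\le y\le1$, the field $\sqrt{1-y}\,\hat B+\sqrt y\,\tilde B$ on the product of the two baths is Gaussian, with correlation $C_y=(1-y)C+y\tilde C$. Work in the interaction picture of $\hat H_S$. Let $S^{\rm l}$ and $S^{\rm r}$ denote left and right multiplication by $\hat S$. The Dyson series and Wick's theorem give $\rho_y(t)=\sum_k\mathcal T[\mathcal W_y^k]\rho(0)/k!$, where $\mathcal T$ is time ordering and

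$$\mathcal W_y=-\int_0^tdt_1\int_0^{t_1}dt_2\,[S^{\rm l}(t_1)-S^{\rm r}(t_1)]\,[C_y(t_1,t_2)S^{\rm l}(t_2)-C_y^*(t_1,t_2)S^{\rm r}(t_2)].$$

The $k$-th term has norm at most $(2t^2\sup|C_y|)^k/k!$, so we may differentiate term by term. This produces one factor $\partial_y\mathcal W_y$, which contains $\delta C=\tilde C-C$. With its two times held fixed, the remaining series is the Dyson-Wick expansion of

$$-{\rm Tr}_B\Big\{\mathcal U(t,t_1)\,[S^{\rm l}-S^{\rm r}](t_1)\,\mathcal U(t_1,t_2)\,[\delta C\,S^{\rm l}-\delta C^*S^{\rm r}](t_2)\,\mathcal U(t_2,0)\,\rho(0)\otimes\rho_B\Big\}.$$

Here $\mathcal U$ is the joint unitary evolution, which preserves the trace norm. The expression therefore has trace norm at most $4|\delta C(t_1,t_2)|$. Integrating over $t_2<t_1$ and over $y$ gives Eq. (6).

### A.2 Interpolation Estimates

By translation, take $u\in[0,1]$ and nodes $-m+1,\dots,m$, where $L=2m$. By reflection, take $u\le1/2$.

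The denominator of $\ell_n(u)$ has modulus $(n+m-1)!\,(m-n)!\ge m!\,(m-1)!$. The numerator is largest when the omitted factor is the smallest one, $u$. It is then $(m-u)\prod_{j=1}^{m-1}(j^2-u^2)\le m!\,(m-1)!$. Thus each of the $L$ weights has modulus at most 1.

For $|\theta|\le1$, the $L$-th derivative of $e^{-iu\theta}$ has modulus at most 1. The Hermite-Genocchi remainder formula bounds the interpolation error by

$$\frac1{(2m)!}\prod_{j=1}^m(j-u)(j-1+u)\le\prod_{j=1}^m\frac{(j-1/2)^2}{2j(2j-1)}\le4^{-m}.$$

This proves Eq. (8).

### A.3 Samples of the Lowest Band

The samples are $c_n=\alpha\tau^{-1-s}\int_0^{1/4}E(\theta)e^{-in\theta}d\theta$, where $E=\theta^se^{-\theta/\tau}[1-\Theta(32\theta-7)]$. The function $E$ vanishes at both endpoints. For $s\le1$ and $\tau\ge1$,

$$|E'|\lesssim L\theta^{s-1},\qquad|E''|\lesssim(1-s)\theta^{s-2}+L^2\theta^{s-1}.$$

For $|n|>4$, integrate by parts once and split the range at $\theta=1/|n|$. The lower part is $\lesssim L|n|^{-1-s}$. A second integration by parts shows that the upper part is $\lesssim L^2|n|^{-1-s}$. For $|n|\le4$ the integral is at most 1. Summing over $n$ gives Eq. (18).

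### A.4 Singular Values of the Ohmic Response

For $t>0$, write $1+it=i(t-i)$ and use Euler's integral for $(t-i)^{-s-1}$. This gives

$${\rm Im}\,C(t)=-\alpha\int_0^\infty\nu^s\cos(\nu-\pi s/2)\,e^{-\nu t}d\nu.$$

Consequently, $R(I_j,I'_k)=\pm\int_0^\infty m(\nu)e^{-\nu(t_j+t_k)}d\nu$, where

$$m(\nu)=\mp\alpha\,\nu^s\cos(\nu-\pi s/2)\left(\frac{1-e^{-\nu}}\nu\right)^2.$$

The cosine has at most a simple zero at $\nu=0$. We can therefore choose the sign, and constants $m_0,\nu_0>0$, so that $m(\nu)\ge m_0\nu^{s+1}$ on $(0,\nu_0]$. Everywhere, $|m(\nu)|\le\alpha\nu^s$.

For a real unit vector $z$, let $Z(\nu)=\sum_jz_je^{-\nu t_j}$, so that $Z^2\le ne^{-2\nu t_0}$. Since $t_0\ge1$,

$$\pm z^{\mathsf T}Rz\ge m_0\int_0^\infty\nu^{s+1}Z^2d\nu-O(ne^{-\nu_0t_0}).$$

Plancherel's theorem for the Mellin transform gives

$$\int_0^\infty\nu^{s+1}Z^2d\nu=\int_{-\infty}^\infty\left|\Gamma\!\left(1+\tfrac s2+iy\right)\right|^2\Big|\sum_jz_jt_j^{-1-s/2}e^{-ijqy}\Big|^2\frac{dy}{2\pi}.$$

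Restrict the integral to one period, $|y|\le\pi/q$. There, Stirling's formula and the absence of zeros of $\Gamma$ give $|\Gamma|^2\gtrsim e^{-\pi^2/q}=e^{-s_*Y/8}$. The remaining factor integrates to $q^{-1}\sum_jz_j^2t_j^{-s-2}\ge T_w^{-s-2}$.

The main term is thus $\gtrsim T_w^{-s-2}e^{-s_*Y/8}$, which is at least $e^{-O(Y)}$. The ratio $t_0/Y=T_w^{3/4}/Y$ tends to infinity with $T$, uniformly for $\ln T\le Y\le\ln T+\sqrt T$. The correction $ne^{-\nu_0t_0}$ is therefore negligible, and Eq. (32) follows.
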